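\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\rv}{\operatorname{rv}}

\begin{document}

\title[Constrained ergodic optimization via finite marginals]
{Generic constrained ergodic optimization\\ via finite marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motonaga and Shinoda proved that, on an irreducible subshift of finite type
with a locally constant rational constraint, periodic measures are dense in
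each interior rational rotation class, and the relative maximizing measures
of a generic continuous function have zero entropy. We give short elementary
proofs of both results. For the second we need neither irreducibility nor
rationality, and one residual set serves all locally constant constraints and
all rotation vectors. We also show that a supplementary claim in their
statement, on the topological entropy of the supports, is false.
\end{abstract}

\maketitle

\section{Introduction}

Consider a continuous self-map $T$ of a compact metric space $X$. We write
$\M_T(X)$ for the set of its invariant Borel probability measures, with the
weak* topology, and we give $C(X,\R)$ the supremum norm. Ergodic optimization
asks which measures in $\M_T(X)$ maximize the integral of a given
$f\in C(X,\R)$; see the survey \cite{Jen19}.

In the constrained problem of Garibaldi and Lopes \cite{GL07}, one also fixes
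a \emph{constraint} $\varphi\in C(X,\R^d)$, $d\ge1$. The \emph{rotation vector}
of a measure and the \emph{rotation set} of $\varphi$ are
\[
 \rv_\varphi(\mu)=\int\varphi\,d\mu,
 \qquad \Rot(\varphi)=\rv_\varphi(\M_T(X)).
\]
Given $h\in\Rot(\varphi)$, only the measures in the compact convex set
$\rv_\varphi^{-1}(h)$, the \emph{rotation class} of $h$, compete. We put
\begin{align*}
 \beta_h^\varphi(f)&=\max\left\{\int f\,d\mu:\mu\in\rv_\varphi^{-1}(h)\right\},\\
 \M_h^\varphi(f)&=\left\{\mu\in\rv_\varphi^{-1}(h):
                   \int f\,d\mu=\beta_h^\varphi(f)\right\},
\end{align*}
and call the elements of $\M_h^\varphi(f)$ \emph{relative maximizing measures}.
A property of $f$ is \emph{generic} if it holds on a residual subset of
$C(X,\R)$.

Without constraints, and for sufficiently hyperbolic systems, the maximizing
measure of a generic continuous function has full support, by Bousch and
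Jenkinson \cite{BJ02}, and zero entropy, by Br\'emont \cite{Bre08}. Morris
\cite{Mor10} unified these results. With constraints, generic uniqueness goes
back to \cite{GL07} and was recently extended to arbitrary linear constraints
by Guo and McGoff \cite{GM26}. Generic zero entropy under a constraint is due
to Motonaga and Shinoda \cite{MS22}, who derived it from a constrained version
of Sigmund's theorem \cite{Sig74} on the density of periodic measures.

This note gives simpler proofs of the two main results of \cite{MS22}. Let
$(\Omega,\sigma)$ be a subshift of finite type over a finite alphabet (see
\S\ref{symbolic}). A function on $\Omega$ is \emph{locally constant} if it
depends only on the first $n$ symbols for some $n$. A measure is
\emph{periodic} if it is invariant and carried by one periodic orbit. The
first result is \cite[Theorem 1]{MS22}.

\begin{maintheorem}\label{density}
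Suppose that the subshift of finite type $(\Omega,\sigma)$ is irreducible,
that $\varphi:\Omega\to\Q^d$ is locally constant, and that
$h\in\Int(\Rot(\varphi))\cap\Q^d$. Then every measure in $\rv_\varphi^{-1}(h)$
is a limit of periodic measures in $\rv_\varphi^{-1}(h)$.
\end{maintheorem}

\begin{remark}
The proof in \cite{MS22} starts from Sigmund's theorem, selects $d+1$ periodic
orbits, concatenates them, and cancels the resulting error in the rotation
vector with a correcting word. We instead choose the word frequencies first,
as a rational solution of a linear system, and realize them exactly by an
Euler circuit. No error arises.
\end{remark}

The second result strengthens the zero entropy theorem
\cite[Theorem 2]{MS22}, where the hypotheses are those of
Theorem~\ref{density} and the residual set depends on $\varphi$ and $h$.

\begin{maintheorem}\label{zero}
Let $(\Omega,\sigma)$ be any subshift of finite type. There is a residual set
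$R\subset C(\Omega,\R)$ such that, for every $f\in R$, every locally constant
$\varphi:\Omega\to\R^d$ and every $h\in\Rot(\varphi)$, all measures in
$\M_h^\varphi(f)$ have zero entropy.
\end{maintheorem}

The argument in \cite{MS22} follows \cite{Mor10}. It uses
Theorem~\ref{density}, the Bishop--Phelps theorem, Jenkinson's theorem that
every ergodic measure is uniquely maximizing \cite{Jen06}, and upper
semicontinuity of entropy. Ours uses none of these. For each $n$, the
frequencies of $n$-words under any invariant measure can be reproduced
exactly on one fixed finite set. Moving a measure to that set changes neither
a locally constant constraint nor the integral of a locally constant function,
provided $n$ is large. A small penalty away from the set therefore forces
every relative maximizing measure to concentrate near it, and so to have
small entropy.

\begin{remark}\label{correction}
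The statement of \cite[Theorem 2]{MS22} ends with the further claim that
$K(f)=\bigcup_{\mu\in\M_h^\varphi(f)}\operatorname{supp}\mu$ has zero
topological entropy for generic $f$. We do not prove this claim, because it is
false. Under the hypotheses made there, $K(f)=\Omega$ for generic $f$, and
$h_{\rm top}(\Omega)>0$ (Proposition~\ref{support}).
\end{remark}

\begin{remark}
The ingredients are classical. The description of marginals by cycles in a
graph (Lemma~\ref{finite}) is known; see Ziemian \cite{Zie95}, Chazottes,
Gambaudo, Hochman and Ugalde \cite{CGHU12}, and Bochi and Zhang \cite{BZ16}.
Realizing word counts by Euler circuits is standard in the theory of Markov
types \cite{JKS12}. Favouring a periodic orbit by a perturbation, and bounding
the entropy of measures concentrated near it, is a familiar strategy without
constraints; see Morris \cite{Mor08} and compare \cite{Bre08}. Our contribution
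is to combine these ideas so that the constraint is preserved exactly
throughout.
\end{remark}

Section~\ref{classes} describes the marginals of invariant measures and
contains the proof of Theorem~\ref{density}. Theorem~\ref{zero} is proved in
\S\ref{generic}. The appendices, which these proofs do not use, justify
Remark~\ref{correction} and treat constraints that are merely continuous.

\section{Periodic measures in rotation classes}\label{classes}

\subsection{Symbolic dynamics and finite marginals}\label{symbolic}

Let $\A$ be a finite alphabet and $\sigma$ the left shift on
$\A^{\mathbb{N}_0}$. A \emph{subshift of finite type} is a nonempty set
$\Omega$ consisting of all sequences that avoid a given finite list of words.
Fix $\kappa\ge2$ at least as large as the length of each forbidden word. The
\emph{cylinder} $[w]$ is the set of points of $\Omega$ that begin with the word
$w$. Let $\Lang_n$ be the set of words of length $n$ with $[w]\neq\emptyset$,
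and let $\Lang=\bigcup_n\Lang_n$. As usual, $\Omega$ is \emph{irreducible} if
for all $u,v\in\Lang$ there is a word $w$ with $uwv\in\Lang$.\footnote{In
\cite{MS22} this condition is written for letters $u,v$, which is equivalent
for one-step shifts. In general the usual definition is the one required: the
union of the orbits of $(01)^\infty$ and $(0011)^\infty$ satisfies the
condition for letters, but has no periodic measure with $\mu([00])=1/8$.}

The \emph{$n$-marginal} of $\mu\in\M_\sigma(\Omega)$ is the vector
$(\mu([w]))_{w\in\Lang_n}$. It determines the integral of every function that
depends only on the first $n$ symbols. Recall that locally constant functions
are dense in $C(\Omega,\R)$.

For $n\ge\kappa$, let $G_n$ be the directed graph with vertex set
$\Lang_{n-1}$ and edge set $\Lang_n$, where each edge runs from its prefix to
its suffix. It is strongly connected if $\Omega$ is irreducible. We call
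$p\in\R^{\Lang_n}$ \emph{balanced} if
\begin{equation}\label{balance}
 \sum_{w\text{ enters }v}p_w=\sum_{w\text{ leaves }v}p_w
 \qquad\text{for all }v\in\Lang_{n-1}.
\end{equation}
The $n$-marginal of an invariant measure $\mu$ is balanced, since the two
sides are $\mu(\sigma^{-1}[v])$ and $\mu([v])$.

A closed walk $\gamma$ of length $\ell$ in $G_n$, repeated forever, spells a
periodic sequence whose successive $n$-words are the edges of $\gamma$. As
$n\ge\kappa$, this sequence lies in $\Omega$. The periodic measure $\mu_\gamma$
on its orbit satisfies
\begin{equation}\label{count}
 \mu_\gamma([w])=\frac{\text{number of times $\gamma$ traverses $w$}}{\ell}
 \qquad(w\in\Lang_n).
\end{equation}

\begin{lemma}\label{finite}
For each $n\ge\kappa$ there is a finite set $Y_n\subset\Omega$ such that every
$\mu\in\M_\sigma(\Omega)$ has the same $n$-marginal as some
$\nu\in\M_\sigma(\Omega)$ with $\nu(Y_n)=1$.
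\end{lemma}

\begin{proof}
Let $Y_n$ be the union of the periodic orbits given by the finitely many simple
cycles of $G_n$. Suppose that $p\ne0$ is nonnegative and balanced. By
\eqref{balance} we can follow edges of positive weight until a vertex repeats,
so $p$ is positive along some simple cycle $\gamma$. Subtract from $p$ the
largest multiple of the $n$-marginal of $\mu_\gamma$ that leaves it
nonnegative. The result is balanced and has fewer nonzero entries. By
induction, the $n$-marginal of $\mu$ equals that of a measure
$\nu=\sum_\gamma c_\gamma\mu_\gamma$, where $c_\gamma\ge0$ and $\gamma$ runs
over simple cycles. Summing the entries gives $\sum_\gamma c_\gamma=1$.
\end{proof}

\subsection{Density of periodic measures}

We use Euler's theorem: if a finite directed multigraph is strongly connected,
and in-degree equals out-degree at each vertex, then some closed walk
traverses every edge exactly once \cite[Chapter 1]{BG09}.

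\begin{proof}[Proof of Theorem~\ref{density}]
Fix $\nu\in\rv_\varphi^{-1}(h)$, and let $n\ge\kappa$ be any integer such that
$\varphi$ depends only on the first $n$ symbols. It suffices to approximate the
$n$-marginal of $\nu$ by $n$-marginals of periodic measures in
$\rv_\varphi^{-1}(h)$.

We may assume that the $n$-marginal of $\nu$ has positive entries. Indeed, let
$\xi$ be the periodic measure of a closed walk through all edges of $G_n$. As
$h$ is an interior point, for small $s>0$ there is an invariant measure $\xi'$
with rotation vector $h+s(h-\rv_\varphi(\xi))$. The measures
\[
 (1-t)\nu+t\,\frac{s\xi+\xi'}{1+s}\qquad(0<t<1)
\]
have rotation vector $h$ and positive $n$-marginal, and tend to $\nu$ as
$t\to0$.

The $n$-marginal of $\nu$ is now a positive solution of the linear system
formed by \eqref{balance} and
\begin{equation}\label{system}
 \sum_{w\in\Lang_n}p_w=1,\qquad \sum_{w\in\Lang_n}p_w\,\varphi(w)=h,
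\end{equation}
where $\varphi(w)$ is the value of $\varphi$ on $[w]$. All data of this system
are rational, so by Gaussian elimination its rational solutions are dense among
its real solutions. Take a positive rational solution $q$ as close as we wish
to the $n$-marginal of $\nu$, and let $\ell$ be a common denominator of its
entries.

Replace each edge $w$ of $G_n$ by $\ell q_w\ge1$ parallel copies. The resulting
multigraph has $\ell$ edges and is strongly connected, and its in-degrees equal
its out-degrees by \eqref{balance}. Euler's theorem gives a closed walk
$\gamma$ in $G_n$ that traverses each $w$ exactly $\ell q_w$ times. By
\eqref{count} the $n$-marginal of $\mu_\gamma$ is $q$, and by \eqref{system}
its rotation vector is $h$.
\end{proof}

\begin{remark}\label{charge}
Since $q$ is positive and $n$ can be arbitrarily large, the approximating
periodic measures can be chosen to give positive mass to any prescribed
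nonempty cylinder.
\end{remark}

\section{Generic property of relative maximizing measures}\label{generic}

\subsection{An entropy estimate}

Write $H_\mu$ for the entropy of $\mu\in\M_\sigma(\Omega)$. We need only the
standard formula \cite[Chapter 4]{Wal82}
\[
 H_\mu=\inf_{N\ge1}\frac1N H(\mu,\mathcal{P}_N),
\]
where $H(\mu,\mathcal{P}_N)$ is the Shannon entropy of the partition
$\mathcal{P}_N$ into cylinders of length $N$.

\begin{lemma}\label{entropy}
Let $Y\subset\Omega$ be finite and nonempty, and let $\delta>0$. There is a
clopen set $D\subset\Omega\setminus Y$ such that
\[
 H_\mu\le\delta+\mu(D)\log\#\A\qquad\text{for all }\mu\in\M_\sigma(\Omega).
\]
\end{lemma}

\begin{proof}
Choose $N$ with $\log(2\#Y)\le N\delta$, and let $D$ be the union of the cells
of $\mathcal{P}_N$ that miss $Y$. There are at most $\#Y$ cells outside $D$ and
at most $(\#\A)^N$ inside. Conditioning on the partition
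$\{D,\Omega\setminus D\}$, we get
\[
 NH_\mu\le H(\mu,\mathcal{P}_N)\le\log2+\log\#Y+\mu(D)\,N\log\#\A.\qedhere
\]
\end{proof}

\subsection{Generic zero entropy}

\begin{proof}[Proof of Theorem~\ref{zero}]
For $n\ge1$, let $U_n$ be the set of $f\in C(\Omega,\R)$ such that
\[
 H_\mu\le\frac{1+\log\#\A}{n}
\]
whenever $\mu\in\M_h^\varphi(f)$ for some constraint $\varphi$ depending only
on the first $n$ symbols and some $h\in\Rot(\varphi)$. A locally constant
constraint qualifies for all large $n$. Hence $R=\bigcap_n\Int(U_n)$ is as
required, once we show that each $\Int(U_n)$ is dense.

Fix $n$, a locally constant function $g$, and $\varepsilon>0$. Choose
$m\ge\max\{n,\kappa\}$ such that $g$ depends only on the first $m$ symbols. Let
$D$ be given by Lemma~\ref{entropy} for $Y=Y_m$ and $\delta=1/n$. Its indicator
function $\chi_D$ is continuous. We claim that $U_n$ contains every continuous
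function
\begin{equation}\label{ball}
 f=g-\varepsilon\chi_D+r,\qquad \|r\|_\infty<\frac{\varepsilon}{2n}.
\end{equation}

Let $\mu\in\M_h^\varphi(f)$, with $\varphi$ depending only on the first $n$
symbols. Lemma~\ref{finite} gives an invariant measure $\nu$ on $Y_m$ with the
same $m$-marginal as $\mu$. Then $\rv_\varphi(\nu)=h$,
$\int g\,d\nu=\int g\,d\mu$ and $\nu(D)=0$. Since $\mu$ is relative maximizing,
\begin{equation}\label{compare}
 0\le\int f\,d\mu-\int f\,d\nu\le-\varepsilon\mu(D)+\frac{\varepsilon}{n}.
\end{equation}
Thus $\mu(D)\le1/n$, and Lemma~\ref{entropy} proves the claim.

The functions \eqref{ball} form an open ball whose centre is within
$\varepsilon$ of $g$. As $\varepsilon$ is arbitrary and locally constant
functions are dense, $\Int(U_n)$ is dense.
\end{proof}

\appendix

\section{On full support}

Here we justify Remark~\ref{correction} by a constrained analogue of the full
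support theorem of \cite{BJ02}.

\begin{proposition}\label{support}
Under the hypotheses of Theorem~\ref{density}, for generic $f\in C(\Omega,\R)$
every measure in $\M_h^\varphi(f)$ has full support. Consequently
$h_{\rm top}(K(f))=h_{\rm top}(\Omega)>0$ for generic $f$.
\end{proposition}

\begin{proof}
Fix $u\in\Lang$, $g\in C(\Omega,\R)$ and $\varepsilon>0$. By
Theorem~\ref{density} and Remark~\ref{charge}, there is a periodic measure
$\nu\in\rv_\varphi^{-1}(h)$, of period $\ell$ say, with $\nu([u])>0$ and
$\int g\,d\nu>\beta_h^\varphi(g)-\varepsilon/2$. The clopen set
$E=\bigcup_{i=0}^{\ell-1}\sigma^{-i}[u]$ has $\nu(E)=1$. Let
$f=g+\varepsilon\chi_E+r$, with $r$ continuous and
$\|r\|_\infty<\varepsilon/4$. If $\mu\in\rv_\varphi^{-1}(h)$ and $\mu([u])=0$,
then $\mu(E)=0$, so
\[
 \int f\,d\mu<\beta_h^\varphi(g)+\frac{\varepsilon}{4}<\int f\,d\nu
\]
and $\mu\notin\M_h^\varphi(f)$. Hence the set of $f$ whose relative maximizing
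measures all give positive mass to $[u]$ has dense interior. Intersecting over
the countably many $u$ proves the first assertion.

Since $\Rot(\varphi)$ has an interior point, $\Omega$ is not a single periodic
orbit. Some vertex of the strongly connected graph $G_\kappa$ therefore has two
outgoing edges. Extend them to closed walks, and repeat each walk so that the
two have a common length $L$. These walks can be concatenated in any order, so
$h_{\rm top}(\Omega)\ge(\log2)/L>0$.
\end{proof}

\section{Continuous constraints}

For a continuous constraint and a boundary rotation vector, zero entropy can
fail for every $f$ \cite[Proposition A.1]{MS22}. At interior rotation vectors
our proof still applies.

\begin{proposition}
Let $(\Omega,\sigma)$ be a subshift of finite type, $\varphi\in C(\Omega,\R^d)$
and $h\in\Int(\Rot(\varphi))$. For generic $f\in C(\Omega,\R)$, every measure
in $\M_h^\varphi(f)$ has zero entropy.
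\end{proposition}

\begin{proof}
Let $\Rot(\varphi)$ contain the closed ball of radius $\rho>0$ about $h$. If
$\mu\in\M_h^\varphi(f)$, $\nu\in\M_\sigma(\Omega)$ and
$e=|\rv_\varphi(\nu)-h|$, then
\begin{equation}\label{defect}
 \int f\,d\mu-\int f\,d\nu\ge-\frac{2e}{\rho}\|f\|_\infty.
\end{equation}
This is clear for $e=0$. For $e>0$, take an invariant measure $\xi$ with
rotation vector $h-\rho(\rv_\varphi(\nu)-h)/e$, and compare $\mu$ with
$(\rho\nu+e\xi)/(\rho+e)\in\rv_\varphi^{-1}(h)$.

Given $n$, $g$ and $\varepsilon$ as in the proof of Theorem~\ref{zero}, choose
$m$ as there, and so large that the maximal oscillation $\omega$ of $\varphi$
on cylinders of length $m$ satisfies
$2\omega(\|g\|_\infty+2\varepsilon)/\rho\le\varepsilon/n$. Take $D$ and $f$ as
in \eqref{ball}, so that $\|f\|_\infty\le\|g\|_\infty+2\varepsilon$. For
$\mu\in\M_h^\varphi(f)$, the measure $\nu$ on $Y_m$ with the same $m$-marginal
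has $e\le\omega$. By \eqref{defect}, the inequalities \eqref{compare} hold with
$-\varepsilon/n$ in place of $0$. Thus $\mu(D)\le2/n$ and
$H_\mu\le(1+2\log\#\A)/n$. This bound therefore holds for all $f$ in an open
dense set, and we intersect over $n$.
\end{proof}

\end{document}
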